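\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{problem}{Problem}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}

\title{B\'ar\'any's Constant for Random Points in Convex Position\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sylvester's problem asks for the probability $p_n(K)$ that $n$ uniform points of a convex body $K\subset\R^d$ are in convex position. B\'ar\'any's conjectured formula for the limit of $n^{2/(d-1)}p_n(K)^{1/n}$, of which proofs have recently been proposed, contains a constant $c_d$ whose value is known only for $d=2$. We give explicit upper and lower bounds, valid for every $d$ and $K$, which determine this constant in high dimensions up to an additive error of $1/10$:
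\[
\frac{d+5\log d}{4\pi e}-\frac1{10}<c_d<\frac{d+5\log d}{4\pi e}\qquad\text{for all large }d.
\]
We also determine, within a factor $1+O(\log d/d)$, the largest size of a subset in convex position in a large random sample, and the logarithm of the number of such subsets. For a ball, the vertices of the convex hull form a nearly largest such subset.
\end{abstract}

\section{Introduction}

A finite subset of $\R^d$ is in \emph{convex position} if each of its points is a vertex of its convex hull. Given a convex body $K\subset\R^d$, $d\ge2$, let $p_n(K)$ be the probability that $n$ independent uniform points of $K$ have this property. Computing $p_4(K)$ in the plane is Sylvester's four-point problem. Valtr \cite{valtr95,valtr96} found $p_n(K)$ for all $n$ when $K$ is a parallelogram or a triangle, and Irlbeck and Kabluchko \cite{ik} showed that ellipsoids maximize $p_n(K)$ for all $n$ and $d$.

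For large $n$, the problem is governed by the affine surface area $\Omega(L)=\int_{\partial L}\kappa^{1/(d+1)}$, where $\kappa$ is the Gauss curvature, defined almost everywhere. Write $|\cdot|$ for volume and put
\[
A(K)=\sup\{\Omega(L):\ L\subset K\text{ a convex body}\}.
\]
B\'ar\'any \cite{barany99} conjectured that there is a constant $c_d$ such that, for every $K$,
\begin{equation}\label{eq:barany}
\lim_{n\to\infty}n^{\frac2{d-1}}\,p_n(K)^{1/n}=c_d\,\frac{A(K)^{\frac{d+1}{d-1}}}{|K|}.
\end{equation}
He proved this in the plane, with $c_2=e^2/4$, and showed in \cite{barany01} that $n^{-2/(d-1)}$ is the correct order of $p_n(K)^{1/n}$ in each fixed dimension. Two proofs of \eqref{eq:barany} have recently been proposed (references [1] and [23] of \cite{ik}). We know them only through the account in \cite{ik}, and we do not use them.

Formula \eqref{eq:barany} leaves open the size of $c_d$. Its value is unknown for every $d\ge3$, and we know of no published estimate that gives its order of growth. The high-dimensional results of B\'ar\'any and F\"uredi \cite{bf} concern much smaller samples: they show that $p_n$ for the ball drops from nearly $1$ to nearly $0$ when $n$ is within a polynomial factor of $2^{d/2}$. In this paper we find all the unbounded terms in the expansion of $c_d$ as $d\to\infty$.

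\subsection{B\'ar\'any's Constant}

Let $\omega_k$ be the volume of the unit ball of $\R^k$. Throughout,
\[
\gamma=\frac2{d+1},\qquad s=\frac1{1-\gamma}=\frac{d+1}{d-1},\qquad\text{so that}\quad s-1=s\gamma=\frac2{d-1}.
\]
Define
\begin{equation}\label{def:constants}
w_d=\frac12\Big(\frac{d(d+1)}{\omega_{d-1}}\Big)^{\gamma},\qquad
b_d=w_d\,\frac{\Gamma(d+1+\gamma)}{(1+\gamma)\,d^{\gamma}\,d!},\qquad
a_d=w_d\,\Gamma(1+\gamma)\,(es)^{\gamma}.
\end{equation}
Our main result is the following.

\begin{mainthm}\label{thm:main}
For every $d\ge2$ and every convex body $K\subset\R^d$,
\begin{equation}\label{eq:main}
b_d^{\,s}\,\frac{A(K)^s}{|K|}
\le\liminf_{n\to\infty}n^{\frac2{d-1}}p_n(K)^{1/n}
\le\limsup_{n\to\infty}n^{\frac2{d-1}}p_n(K)^{1/n}
\le a_d^{\,s}\,\frac{A(K)^s}{|K|}.
\end{equation}
Moreover, if $\gamma_{\mathrm E}$ denotes Euler's constant, then as $d\to\infty$,
\begin{equation}\label{eq:expansion}
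\begin{aligned}
4\pi e\,b_d^{\,s}&=d+5\log d+\log\tfrac\pi4-3+O(d^{-1}\log^2d),\\
4\pi e\,a_d^{\,s}&=d+5\log d+\log\tfrac\pi4+1-2\gamma_{\mathrm E}+O(d^{-1}\log^2d).
\end{aligned}
\end{equation}
In particular, for all large $d$, the constant in \eqref{eq:barany} satisfies
\[
\frac{d+5\log d}{4\pi e}-\frac1{10}<c_d<\frac{d+5\log d}{4\pi e}.
\]
\end{mainthm}

\begin{rem}
The gap $a_d^{\,s}-b_d^{\,s}$ tends to $(2-\gamma_{\mathrm E})/(2\pi e)\approx0.083$. The theorem does not give the exact value of $c_d$ in any dimension, and for small $d$ the bounds are far apart. In the plane they are about $0.49$ and $55$, while $c_2\approx1.85$.
\end{rem}

\subsection{Convex Subsets of a Random Sample}

Now take $N$ independent uniform points in $K$. Let $I_N$ be the number of subsets of the sample that are in convex position, and let $M_N$ be the largest size of such a subset. For fixed $d$, both $M_N$ and $\log\E I_N$ are of order $N^{(d-1)/(d+1)}$. This follows from \cite{barany01}; see \cite{bsv} for $\E I_N$. In the plane, Ambrus and B\'ar\'any \cite{ab} proved a law of large numbers for longest convex chains with a non-explicit constant, and Bates and Sen \cite{bs} treated non-uniform samples. The next theorem identifies the constants in high dimensions.

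\begin{mainthm}\label{thm:subsets}
There are absolute constants $C$ and $d_0$ with the following property. Fix $d\ge d_0$ and a convex body $K\subset\R^d$ of volume one, and put $\nu_N=b_dA(K)N^{(d-1)/(d+1)}$. Then, with probability tending to one as $N\to\infty$,
\begin{equation}\label{eq:quenched}
\Big(1-\frac1d\Big)\nu_N\le M_N\le\log_2I_N\le\Big(1+\frac{C\log d}{d}\Big)\nu_N.
\end{equation}
Furthermore, for all large $N$,
\begin{equation}\label{eq:annealed}
\Big(1-\frac1d\Big)\nu_N\le\log\E I_N\le\Big(1+\frac Cd\Big)\nu_N.
\end{equation}
\end{mainthm}

If $K$ is a ball, then $\nu_N$ is asymptotic to the number of vertices of the convex hull of the sample; see Proposition~\ref{prop:polytopes}. So no subset in convex position exceeds the vertex set by more than a factor $1+O(\log d/d)$.

The two displays involve different logarithms: $I_N$ is typically about $2^{\nu_N}$, whereas its mean is about $e^{\nu_N}$. Correspondingly, a first moment bound based on Theorem~\ref{thm:main} overestimates $M_N$ by a factor close to $e$.

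\subsection{Discussion}

The upper bounds rest on a change of variables. We list the points greedily, always choosing the one that adds the most volume to the current hull. Each choice certifies that a certain region contains none of the remaining points, and we let $t_k$ be the volume newly excluded at step $k$. Lemma~\ref{lem:rep} shows that the law of $(t_k)$ under Lebesgue measure is dominated by Lebesgue measure on an orthant. Equivalently, for a unit-rate Poisson process, the $t_k$ are independent exponential waiting times.

The geometry enters through a single inequality. If $u_k$ is the volume still available at step $k$, then
\[
u_{k+1}\le u_k-(u_k/\sigma)^{1/\gamma}-t_{k+1},\qquad \sigma\approx w_dA(K).
\]
Legendre duality turns this into a linear constraint $\sum\theta_kt_k\le\Lambda$ for any increasing profile of weights $\theta_k$. We choose the profile using the Gamma distribution with parameter $\gamma$, and are left with the volume of a simplex.

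To prove the inequality we use the illumination bodies of Werner \cite{werner}. She showed that for a fixed body $P$, the exterior points which add at most $\eps$ to its volume fill a shell of volume $(w_d\Omega(P)+o(1))\eps^\gamma$. Our polytopes change with $\eps$ and have $\Omega(P)=0$, so her theorem does not apply to them. Proposition~\ref{prop:shell} gives an upper bound with the same constant that is uniform in $P$. The lower bound in Theorem~\ref{thm:main} uses the vertex set of an ordinary random polytope, and $b_d$ is Wieacker's constant from that theory.

Several of these devices have precedents. A convexity constraint is traded for free non-negative increments in \cite{valtr95} for polygons, and in \cite[Lemma~2.1]{fs} for sequences. Reisner, Sch\"utt and Werner \cite{rsw} order the vertices of a polytope by their contribution to its volume. Confining a set by a short greedy prefix is the method of Kleitman and Winston \cite{kw}. The proof of Proposition~\ref{prop:shell} uses a local form of the convexity principle of Rogers and Shephard \cite{rs}, together with the treatment of affine area by concavity and mollification, as in \cite{tw}. Finally, Mankiewicz and Sch\"utt \cite{ms} determined the analogous constant for best approximation by inscribed polytopes within a factor $1+O(\log d/d)$.

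\subsection{Open problems and future directions}

Theorem~\ref{thm:main} leaves the constant term undetermined.

\begin{problem}
Does $4\pi e\,c_d-d-5\log d$ converge as $d\to\infty$, and if so, to what limit?
\end{problem}

The greedy ordering applies equally to the vertices of a lattice polytope. What is missing there is a count of the lattice points in the available region.

\begin{problem}
Does \eqref{eq:quenched} hold, with relative errors tending to zero as $d\to\infty$, when the sample is replaced by $K\cap N^{-1/d}\mathbb Z^d$?
\end{problem}

Section~\ref{sec:greedy} introduces greedy sequences and the change of variables. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:subsets} in Section~\ref{sec:subsets}. The appendix states the classical facts that we use and verifies \eqref{eq:expansion}. By affine invariance, we assume from now on that $|K|=1$.

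\section{Greedy sequences}\label{sec:greedy}

For a convex body $P$ and $\eps>0$, put
\[
\Delta_P(x)=|\conv(P\cup\{x\})|-|P|,\qquad P^\eps=\{x\in\R^d:\Delta_P(x)\le\eps\}.
\]
The function $\Delta_P$ is convex. Indeed, for a polytope it is a sum, over the facets, of positive parts of affine functions, and the general case follows by approximation. It vanishes exactly on $P$ and tends to infinity with $|x|$. Hence the \emph{illumination body} $P^\eps$ is a convex body, and its boundary $\{\Delta_P=\eps\}$ is a null set.

Let $n\ge d+1$ and $(x_1,\dots,x_n)\in K^n$. Write $P_k=\conv(x_1,\dots,x_k)$ and $\delta_k=|P_k|-|P_{k-1}|$. We call the sequence \emph{greedy} if
\begin{enumerate}
\item[(i)] $P_{d+1}$ has positive volume, and no simplex with vertices among the $x_i$ has larger volume;
\item[(ii)] for $d+2\le k\le n$, we have $\delta_k>0$, and $\Delta_{P_{k-1}}(x_i)\le\delta_k$ for all $i$.
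\end{enumerate}
Let $\cG_n\subset K^n$ be the set of greedy sequences. A prefix of length at least $d+1$ of a greedy sequence is greedy. A set in convex position that is not contained in a hyperplane has a greedy ordering, so
\begin{equation}\label{eq:pn_Gn}
p_n(K)\le n!\,|\cG_n|.
\end{equation}

For a greedy sequence, set $D_{d+1}=K$ and, for $d+2\le k\le n$,
\[
D_k=D_{k-1}\cap P_{k-1}^{\delta_k},\qquad t_k=|D_{k-1}|-|D_k|,\qquad u_k=|D_k|-|P_{k-1}|.
\]
These depend only on $x_1,\dots,x_k$. By (ii), the convex set $D_k$ contains all $n$ points, and therefore contains $P_n$. Consequently,
\begin{equation}\label{eq:recursion}
0<u_k\le\min\big(1,\ |P_{k-1}^{\delta_k}\setminus P_{k-1}|\big),\qquad u_{k+1}=u_k-\delta_k-t_{k+1}.
\end{equation}

\begin{lem}\label{lem:rep}
For $d+1\le m<n$ and every measurable $F:[0,\infty)^{n-m}\to[0,\infty]$,
\[
\int_{\cG_n}F(t_{m+1},\dots,t_n)\,dx_1\cdots dx_n\le\int_{[0,\infty)^{n-m}}F(t)\,dt.
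\]
\end{lem}

\begin{proof}
Fix $(x_1,\dots,x_{n-1})\in\cG_{n-1}$. This fixes $t_{m+1},\dots,t_{n-1}$ and the set $S=D_{n-1}\setminus P_{n-1}$. For the sequence to remain greedy, $x_n$ must lie in $S$, and then
\[
t_n=\big|\{y\in S:\Delta_{P_{n-1}}(y)>\Delta_{P_{n-1}}(x_n)\}\big|.
\]
The level sets of $\Delta_{P_{n-1}}$ in $S$ are null. By the probability integral transform, this function of $x_n$ carries Lebesgue measure on $S$ to Lebesgue measure on $[0,|S|]$. Thus the integral over $x_n$ is at most $\int_0^\infty F(t_{m+1},\dots,t_{n-1},t)\,dt$. Repeat the argument for $x_{n-1},\dots,x_{m+1}$, and use $|\cG_m|\le1$.
\end{proof}

We next bound $\delta_k$ from below in terms of $u_k$. This requires the following estimate, which is proved in Section~\ref{sec:shell}.

\begin{prop}\label{prop:shell}
For every $\eta>0$ there is $\eps_0=\eps_0(d,\eta)>0$ such that, for every convex body $P\subset\R^d$ and $0<\eps\le\eps_0|P|$,
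\[
|P^\eps\setminus P|\le(1+\eta)\,w_d\,A(P)\,\eps^\gamma.
\]
\end{prop}

\begin{lem}\label{lem:decay}
Let $\sigma>w_dA(K)$. There is $k_0\ge d+2$, depending only on $K$ and $\sigma$, such that every greedy sequence, of any length $n$, satisfies
\begin{align}
\delta_k&\ge(u_k/\sigma)^{1/\gamma}, && k_0\le k\le n,\label{eq:gain}\\
u_k&\le\sigma^s\Big(\frac{s-1}{k-k_0}\Big)^{s-1}, && k_0<k\le n.\label{eq:decay}
\end{align}
\end{lem}

\begin{proof}
By (i), each barycentric coordinate of each $x_i$ with respect to $P_{d+1}$ is at most $1$. Hence $P_n$ lies in a translate of $-dP_{d+1}$, and $\delta_k\le d^d|P_{k-1}|$ for $k\ge d+2$.

There is a constant $C_d$ such that $|P^\eps|\le C_d|P|$ whenever $\eps\le d^d|P|$. To see this, use John's theorem to assume that $P$ lies between the balls of radii $1$ and $d$ about the origin. Then $\Delta_P(x)\ge\omega_{d-1}|x|/d-|P|$, which bounds $|x|$ on $P^\eps$.

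Take $\eps_0$ from Proposition~\ref{prop:shell}, with $(1+\eta)w_dA(K)=\sigma$. If $\delta_k\le\eps_0|P_{k-1}|$, then \eqref{eq:recursion} and $A(P_{k-1})\le A(K)$ give $u_k\le\sigma\delta_k^\gamma$. Otherwise, $u_k\le C_d|P_{k-1}|\le C_d\delta_k/\eps_0$. In both cases,
\[
\delta_k\ge\min\big((u_k/\sigma)^{1/\gamma},\ \eps_0u_k/C_d\big).
\]
Since $1/\gamma>1$, there is $u_*>0$ such that the first term is the smaller one whenever $u_k\le u_*$. The sequence $u_k\le1$ is decreasing, and while it exceeds $u_*$ it drops by at least $(u_*/\sigma)^{1/\gamma}$ at each step. It therefore falls below $u_*$ after a bounded number of steps, which proves \eqref{eq:gain}.

Put $\beta=1/\gamma-1=1/(s-1)$. For $k\ge k_0$, the convexity of $u\mapsto u^{-\beta}$ gives
\[
u_{k+1}^{-\beta}\ge u_k^{-\beta}+\beta u_k^{-1/\gamma}\delta_k\ge u_k^{-\beta}+\beta\sigma^{-1/\gamma}.
\]
Summing over $k$ yields \eqref{eq:decay}.
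\end{proof}

\section{Bounds on the probability of convex position}\label{sec:main}

Theorem~\ref{thm:main} follows from two estimates.

\begin{prop}\label{prop:upper}
We have $\displaystyle\limsup_{n\to\infty}n^s|\cG_n|^{1/n}\le e\,\big(a_dA(K)\big)^s$.
\end{prop}

\begin{prop}\label{prop:lower}
If $L$ is a convex body with smooth boundary and positive curvature, then
\[
\liminf_{n\to\infty}n^{s-1}p_n(L)^{1/n}\ge\frac{(b_d\Omega(L))^s}{|L|}.
\]
\end{prop}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
The upper bound in \eqref{eq:main} follows from Proposition~\ref{prop:upper}, \eqref{eq:pn_Gn} and Stirling's formula. For $L\subset K$ we have $p_n(K)\ge|L|^np_n(L)$. The lower bound therefore follows from Proposition~\ref{prop:lower} and Lemma~\ref{lem:smooth}, which says that smooth bodies of positive curvature suffice in the definition of $A(K)$.

The expansions \eqref{eq:expansion} are verified in Appendix~\ref{sec:constants}. After division by $4\pi e$, their constant terms are $-0.094\ldots$ and $-0.011\ldots$, which gives the last assertion. \qed

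\subsection{Proof of the upper bound}

We prove Proposition~\ref{prop:upper}. Fix $\sigma>w_dA(K)$, let $m=k_0$ be given by Lemma~\ref{lem:decay}, and put $\ell=n-m\ge1$.

Let $Z$ have the Gamma density $z^{\gamma-1}e^{-z}/\Gamma(\gamma)$, and define an increasing, absolutely continuous function $\varphi$ on $[0,1]$ by
\[
\varphi(0)=0,\qquad \varphi\big(\prob(Z>z)\big)=e^{-z},\quad z\ge0.
\]
Its derivative at the point $\prob(Z>z)$ is $\Gamma(\gamma)z^{1-\gamma}$. Since $s(1-\gamma)=1$ and $\E Z=\gamma$,
\begin{equation}\label{eq:profile}
\int_0^1(\varphi')^s=\gamma\,\Gamma(\gamma)^s,\qquad\int_0^1\log\varphi=-\gamma.
\end{equation}
For $m\le k\le n$, set $\varphi_k=\varphi((k-m)/\ell)$ and $\theta_k=\varphi_k^s$. For $m\le k<n$, set
\[
r_k=1-\frac{\theta_k}{\theta_{k+1}},\qquad\text{so that}\quad 0\le r_k\le s\,\frac{\varphi_{k+1}-\varphi_k}{\varphi_{k+1}}.
\]

Consider a greedy sequence. By \eqref{eq:recursion},
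\begin{equation}\label{eq:telescope}
\theta_{k+1}t_{k+1}=\theta_ku_k-\theta_{k+1}u_{k+1}+\theta_{k+1}(r_ku_k-\delta_k).
\end{equation}
For $r\ge0$, elementary calculus gives
\[
\sup_{u\ge0}\big(ru-(u/\sigma)^{1/\gamma}\big)=s^{-1}\gamma^{s-1}(\sigma r)^s.
\]
In view of \eqref{eq:gain}, the last term in \eqref{eq:telescope} is thus at most $(s\gamma)^{s-1}\sigma^s(\varphi_{k+1}-\varphi_k)^s$. By Jensen's inequality,
\[
\sum_{k=m}^{n-1}(\varphi_{k+1}-\varphi_k)^s\le\ell^{1-s}\int_0^1(\varphi')^s.
\]
We sum \eqref{eq:telescope} over $m\le k<n$. Using $\theta_m=0$, $u_n>0$ and \eqref{eq:profile}, we find that every greedy sequence satisfies
\[
\sum_{k=m+1}^n\theta_kt_k\le\Lambda:=s^{s-1}\big(\sigma\Gamma(1+\gamma)\big)^s\,\ell^{1-s}.
\]

This inequality cuts a simplex of volume $\Lambda^\ell/(\ell!\prod_{k>m}\theta_k)$ out of $[0,\infty)^\ell$. As $\varphi$ is increasing,
\[
\sum_{k=m+1}^n\log\theta_k\ge\ell s\int_0^1\log\varphi=-\ell s\gamma.
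\]
Applying Lemma~\ref{lem:rep} to the indicator of the simplex, and recalling that $s-1=s\gamma$, we obtain
\[
|\cG_n|\le\frac1{\ell!}\Big[\big(\sigma\,\Gamma(1+\gamma)\,(es)^\gamma\big)^s\,\ell^{1-s}\Big]^\ell.
\]
Take $n$-th roots, let $n\to\infty$, and then let $\sigma\downarrow w_dA(K)$. \qed

\subsection{Proof of the lower bound}

We prove Proposition~\ref{prop:lower}. For $N$ independent uniform points of $L$, let $V_N$ be the number of vertices of their hull, and let $W_N$ be the fraction of the volume of $L$ outside the hull. Put $\lambda=b_d\Omega(L)|L|^{\gamma-1}$. The means and variances of $V_N$ and $W_N$ are recalled in Proposition~\ref{prop:polytopes}.

Given $n$, let $N$ be minimal with $\E V_N\ge n+n^{2/3}$. Adding a point raises the number of vertices by at most one, so $\E V_N\le n+n^{2/3}+1$. It follows that
\[
\lambda N^{1-\gamma}\sim n,\qquad\E W_N\sim\frac nN\sim\lambda^sn^{1-s}.
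\]
Fix $\eta\in(0,1)$ and put $n'=\lfloor n+3n^{2/3}\rfloor$. By Chebyshev's inequality, for large $n$ the event
\[
\big\{n\le V_N\le n',\quad W_N\ge(1-\eta)n/N\big\}
\]
has probability at least $1/2$. On this event, some $k\in[n,n']$ of the points are in convex position, their hull misses at least a fraction $(1-\eta)n/N$ of $L$, and the other $N-k$ points lie in that hull. Since $p_k(L)\le p_n(L)$ and $n'=o(N)$,
\[
\frac12\le\sum_{k=n}^{n'}\binom Nk\,p_k(L)\,e^{-(1-\eta)n(N-k)/N}
\le n\Big(\frac{eN}{n'}\Big)^{n'}p_n(L)\,e^{-(1-\eta)n(1-n'/N)}.
\]
As $N$ is polynomial in $n$, we have $(eN/n')^{n'/n}\sim eN/n$. Hence
\[
p_n(L)^{1/n}\ge(1-o(1))\,e^{-\eta}\,\frac nN=(1-o(1))\,e^{-\eta}\lambda^sn^{1-s}.
\]
Finally, $\lambda^s=(b_d\Omega(L))^s/|L|$, and $\eta$ is arbitrary. \qed

\subsection{The volume of illumination shells -- proof of Proposition~\ref{prop:shell}}\label{sec:shell}

The proposition reduces to a semicontinuity statement.

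\begin{lem}\label{lem:usc}
Let $P_j\to P$ be convex bodies converging in the Hausdorff metric, and let $\eps_j>0$ tend to zero. Then
\[
\limsup_{j\to\infty}\eps_j^{-\gamma}\,|P_j^{\eps_j}\setminus P_j|\le w_d\,\Omega(P).
\]
\end{lem}

Indeed, suppose that Proposition~\ref{prop:shell} fails for some $\eta$, along pairs $(P_j,\eps_j)$ with $\eps_j/|P_j|\to0$. Its inequality is unchanged if we apply an invertible affine map $T$ to $P$ and multiply $\eps$ by $|\det T|$. By John's theorem and Blaschke's selection theorem, we may therefore assume that $P_j$ converges to a convex body $P$. Since $A(P_j)\to A(P)>0$ and $A(P)\ge\Omega(P)$, this contradicts the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:usc}]
We work in charts, compare a mollification of the boundary with a paraboloid, and then remove the mollification.

\smallskip\noindent\emph{Localization.}
Since $\Delta_{P_j}\to\Delta_P$ locally uniformly, the bodies $P_j^{\eps_j}$ also converge to $P$. Thus the shells $\Sigma_j=P_j^{\eps_j}\setminus P_j$ eventually lie in any given neighborhood of $\partial P$.

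Given a point of $\partial P$, choose orthonormal coordinates $(y,z)\in\R^{d-1}\times\R$ in which an interior point of $P$ lies directly above it. There are then concentric open balls $U\Subset U'\subset\R^{d-1}$ and a height $z_0$ such that $\overline{U'}\times\{z_0\}$ lies in the interior of $P$, and $U\times(-\infty,z_0)$ contains the given point. Let $f$ be the convex function on $U'$ that describes the lower boundary of $P$. On its graph, the affine area element is $(\det D^2f)^{1/(d+1)}dy$. By a partition of unity, it suffices to prove that
\begin{equation}\label{eq:local}
\limsup_{j\to\infty}\eps_j^{-\gamma}\int_{\Sigma_j}\chi\le w_d\int_U\chi(y,f(y))\,(\det D^2f(y))^{1/(d+1)}\,dy
\end{equation}
for continuous $\chi\ge0$ with compact support in $U\times(-\infty,z_0)$.

For large $j$, let $f_j$ and $f_j-T_j$ describe the lower boundaries of $P_j$ and $P_j^{\eps_j}$ over $U'$. Then $f_j\to f$ and $T_j\to0$ locally uniformly. Within $U'\times(-\infty,z_0)$, the shell $\Sigma_j$ is the region between these two graphs.

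Let $\psi\ge0$ be continuous, with compact support in $U'$, and such that $\psi(y)>\chi(y,f(y))$ on $\overline U$. Let $\rho$ be a standard radial mollifier. If its support is small enough and $j$ is large, then $\chi(y,z)\le(\psi*\rho)(y)$ on $\Sigma_j$, whence
\begin{equation}\label{eq:mollify}
\int_{\Sigma_j}\chi\le\int(\psi*\rho)\,T_j=\int\psi\,(T_j*\rho).
\end{equation}

\smallskip\noindent\emph{Comparison with a paraboloid.}
Fix $\rho$ and $\eta>0$, and put $H(y)=D^2(f*\rho)(y)+\eta\,\mathrm{Id}$. The functions $f_j*\rho$ converge to $f*\rho$ in $C^2$ near the support of $\psi$. So there is $r>0$ such that, for all large $j$ and all $y\in\operatorname{supp}\psi$,
\begin{equation}\label{eq:hessian}
D^2(f_j*\rho)\le H(y)\qquad\text{on the ball }B(y,r).
\end{equation}
We take $r$ and the support of $\rho$ so small that $B(y,r)+\operatorname{supp}\rho\subset U'$ for these $y$.

For $v\in U'$, let $g_v$ describe the lower boundary of the convex hull of $P_j$ and the point $(v,f_j(v)-T_j(v))$. Then $g_v$ is convex, and
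\[
g_v\le f_j,\qquad g_v(v)=f_j(v)-T_j(v),\qquad\int_{U'}(f_j-g_v)\le\eps_j.
\]
Fix $y\in\operatorname{supp}\psi$ and write $H=H(y)$ and $h=(T_j*\rho)(y)$. On $B(y,r)$, define
\[
g(x)=\int g_{y-v}(x-v)\rho(v)\,dv,\qquad Q(x)=\tfrac12\langle H(x-y),x-y\rangle,\qquad G=g+Q-f_j*\rho.
\]
The function $g$ is an average of convex functions, and $Q-f_j*\rho$ is convex by \eqref{eq:hessian}. Thus $G$ is convex. Averaging the three properties of $g_v$ gives
\[
G\le Q,\qquad G(y)=-h,\qquad\int_{B(y,r)}(Q-G)\le\eps_j.
\]

Since $h\to0$ uniformly and $H\ge\eta\,\mathrm{Id}$, the ellipsoid $\{Q\le h\}$ lies in $B(y,r)$ for large $j$. Write a point of this ellipsoid as $x=(1-\tau)y+\tau x'$, where $Q(x')=h$ and $0\le\tau\le1$. Then $Q(x)=\tau^2h$, while convexity gives $G(x)\le(2\tau-1)h$. Therefore $Q(x)-G(x)\ge(1-\tau)^2h$, and
\[
\eps_j\ge\frac{\omega_{d-1}(2h)^{(d-1)/2}}{\sqrt{\det H}}\int_0^1(1-\tau)^2h\,(d-1)\tau^{d-2}\,d\tau
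=\frac{\omega_{d-1}(2h)^{(d+1)/2}}{d(d+1)\sqrt{\det H}}.
\]
In other words, $(T_j*\rho)(y)\le w_d(\det H(y))^{1/(d+1)}\eps_j^\gamma$. Insert this in \eqref{eq:mollify}, let $j\to\infty$, and then let $\eta\downarrow0$:
\begin{equation}\label{eq:smoothbound}
\limsup_{j\to\infty}\eps_j^{-\gamma}\int_{\Sigma_j}\chi\le w_d\int\psi\,\big(\det D^2(f*\rho)\big)^{1/(d+1)}.
\end{equation}

\smallskip\noindent\emph{Removing the mollifier.}
The distributional Hessian of $f$ is a measure whose absolutely continuous part has density $D^2f$. Hence $D^2(f*\rho)\to D^2f$ almost everywhere as the support of $\rho$ shrinks. Moreover,
\[
\big(\det D^2(f*\rho)\big)^{1/(d+1)}\le\big(\operatorname{tr}D^2(f*\rho)\big)^{1/s},
\]
and the traces are bounded in $L^1(\operatorname{supp}\psi)$. The integrands in \eqref{eq:smoothbound} are thus bounded in $L^s$, so they are uniformly integrable. The right side of \eqref{eq:smoothbound} therefore tends to $w_d\int\psi(\det D^2f)^{1/(d+1)}$. Letting $\psi$ decrease to $\chi(\cdot,f(\cdot))$ proves \eqref{eq:local}.
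\end{proof}

\section{Counting convex subsets}\label{sec:subsets}

In this section we prove Theorem~\ref{thm:subsets}. The dimension $d$ is large and fixed, and $N\to\infty$. Write $A=A(K)$ and $\nu=\nu_N$, so that $N=(\nu/(b_dA))^s$. By \eqref{eq:ratios}, both $a_d/b_d$ and $w_d/b_d$ are $1+O(1/d)$.

Let $Y_k$ be the number of greedy sequences of length $k$ that consist of sample points. Then $\E Y_k\le N^k|\cG_k|$. By Proposition~\ref{prop:upper}, there is $k_1$, independent of $N$, such that
\begin{equation}\label{eq:EY}
\E Y_k\le\big(e\,(\nu'/k)^s\big)^k\quad\text{for }k\ge k_1,\qquad\text{where }\ \nu'=\Big(1+\frac1d\Big)\frac{a_d}{b_d}\,\nu.
\end{equation}
Almost surely, no $d+1$ sample points lie in a hyperplane. Every subset in convex position with more than $d$ points then has a greedy ordering.

\subsection{The mean}

The maximum over $k>0$ of the bound in \eqref{eq:EY} is $\exp(se^{-\gamma}\nu')$. Hence
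\[
\E I_N\le(N+1)^{k_1}+Ne^{s\nu'},
\]
which gives the upper bound in \eqref{eq:annealed}. For the lower bound, take $k=\lfloor\nu\rfloor$. Theorem~\ref{thm:main} gives $p_k(K)^{1/k}\ge(1-o(1))k/N$, and $\binom Nk^{1/k}\sim eN/k$. Thus
\[
\E I_N\ge\binom Nk p_k(K)\ge e^{(1-o(1))\nu}.
\]

\subsection{The typical value}

All subsets of a set in convex position are in convex position, so $M_N\le\log_2I_N$. By Lemma~\ref{lem:smooth}, there is a smooth body $L\subset K$ of positive curvature with $\Omega(L)>(1-1/d)A$. With high probability it contains $(1+o(1))N|L|$ sample points, and given their number these are independent and uniform in $L$. By Proposition~\ref{prop:polytopes}, their hull has $(1+o(1))b_d\Omega(L)N^{1-\gamma}$ vertices with high probability. This proves the first two inequalities in \eqref{eq:quenched}.

For the last one, put $m=\lfloor\nu/d^3\rfloor$. For large $d$ we have $s\le2$ and $\nu'\le2\nu$. So for $k_1\le k\le m$, the bound in \eqref{eq:EY} is at most $(4\nu/k)^{2k}\le(4\nu/m)^{2m}$. Consequently, for large $N$,
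\begin{equation}\label{eq:prefixes}
\sum_{k=d+1}^m\E Y_k\le\exp\big(O(\nu d^{-3}\log d)\big)\le\exp\Big(\frac{\nu}{4d^2}\Big).
\end{equation}

To each greedy sequence of length $m$, associate the region $D_m\setminus P_m$. Its volume is at most $u_m$. Apply \eqref{eq:decay} with $\sigma=(1+1/d)w_dA$ to get
\[
Nu_m\le(1+o(1))\,\nu\,\Big(\frac{\sigma}{b_dA}\Big)^s\big((s-1)d^3\big)^{s-1}\le\mu:=\Big(1+\frac{C_1\log d}{d}\Big)\nu
\]
for large $N$, where $C_1>0$ is an absolute constant.

Call the sequence \emph{crowded} if its region contains more than $(1+1/d)\mu$ sample points. Given the $m$ points of the sequence, the number of other points in the region is binomial with mean at most $\mu$. By Chernoff's bound, the conditional probability of being crowded is at most $\exp(-\mu/(3d^2))$. By \eqref{eq:prefixes}, the expected number of crowded sequences is thus at most $\exp(-\nu/(12d^2))$. Markov's inequality shows that, with probability tending to one, no sequence is crowded and $\sum_{k=d+1}^mY_k\le e^{\nu/d^2}$.

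Suppose that this happens, and order a subset in convex position greedily. If it has more than $m$ points, then its first $m$ points form a greedy sequence whose region contains all the others. If it has between $d+1$ and $m$ points, it is counted by some $Y_k$ with $k\le m$. Therefore
\[
I_N\le(N+1)^d+e^{\nu/d^2}\big(1+2^{(1+1/d)\mu}\big).
\]
This gives the last inequality in \eqref{eq:quenched} and completes the proof. \qed

\appendix
\section{Appendix}

\subsection{Standard facts on affine surface area and random polytopes}

For an invertible affine map $T$, one has $\Omega(TL)=|\det T|^{1-\gamma}\Omega(L)$; see \cite[Section~10.5]{schneider}. The same rule holds for $A$. Being also positive and monotone under inclusion, $A$ is continuous on convex bodies. By the affine isoperimetric inequality, $A$ is finite, and $A=\Omega$ for ellipsoids.

If $h$ is the support function of $L$, then
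\begin{equation}\label{eq:support}
\Omega(L)=\int_{S^{d-1}}\big(\det D^2h(v)|_{v^\perp}\big)^{d/(d+1)}\,dv,
\end{equation}
where the Hessian is taken in the almost everywhere sense; see \cite{hug}.

\begin{lem}\label{lem:smooth}
$A(K)$ is the supremum of $\Omega(L)$ over convex bodies $L\subset K$ with smooth boundary and positive curvature.
\end{lem}

\begin{proof}
Let $L\subset K$ be a convex body with support function $h$. Let $\rho_j$ be smooth probability densities on $SO(d)$ whose supports shrink to the identity. Then
\[
h_j(x)=\int h(Rx)\rho_j(R)\,dR+|x|/j
\]
is the support function of a smooth body $L_j$ of positive curvature, and $L_j\to L$. The distributional Hessian of $h$ dominates its absolutely continuous part, so
\[
D^2h_j(x)\ge\int R^{\mathsf T}D^2h(Rx)R\,\rho_j(R)\,dR.
\]
The right side tends to $D^2h$ in $L^1(S^{d-1})$, and hence almost everywhere along a subsequence. Along it, \eqref{eq:support} and Fatou's lemma give $\liminf\Omega(L_j)\ge\Omega(L)$. Suitable homothetic copies of the $L_j$, with ratios tending to one, lie in $K$.
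\end{proof}

In the next statement, the asymptotics of $\E W_N$ are due to Wieacker for the ball, to B\'ar\'any \cite{barany92} for smooth bodies and to Sch\"utt \cite{schutt} in general. Those of $\E V_N$ follow from Efron's identity $\E V_N=N\,\E W_{N-1}$. The variance bounds are due to Reitzner \cite{reitzner}.

\begin{prop}\label{prop:polytopes}
Let $L\subset\R^d$ be a convex body with smooth boundary and positive curvature. Let $V_N$ be the number of vertices of the hull of $N$ independent uniform points of $L$, and let $W_N$ be the fraction of $|L|$ outside this hull. Then, with $\lambda=b_d\Omega(L)|L|^{\gamma-1}$,
\[
\E V_N\sim\lambda N^{1-\gamma},\qquad\E W_N\sim\lambda N^{-\gamma},\qquad\Var V_N=O(N^{1-\gamma}),\qquad\Var W_N=O(N^{-1-\gamma}).
\]
\end{prop}

Wieacker's constant is usually written, as in \cite{bfh}, in the form
\[
\frac{(d^2+d+2)(d^2+1)}{2(d+3)\,(d+1)!}\;\Gamma\Big(\frac{d^2+1}{d+1}\Big)\Big(\frac{d+1}{\omega_{d-1}}\Big)^{2/(d+1)}.
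\]
This equals $b_d$, because $\frac{d^2+1}{d+1}=d-1+\gamma$, $\frac{d^2+d+2}{d+1}=d+\gamma$ and $\frac{d+3}{d+1}=1+\gamma$.

\subsection{Expansion of the constants}\label{sec:constants}

Put $q=1/\gamma=(d+1)/2$. Since $\omega_{d-1}=\pi^{q-1}/\Gamma(q)$, we have $(d+1)/\omega_{d-1}=2\pi^{1-q}\Gamma(q+1)$. Stirling's formula gives
\[
\log w_d=\log\frac q{2\pi e}+\gamma\log\big(2\pi d\sqrt{2\pi q}\big)+O(d^{-2}).
\]
Multiplying by $s=1+\gamma+O(d^{-2})$, we obtain
\[
\log w_d^{\,s}=\log\frac q{2\pi e}+\gamma\log\frac{\sqrt\pi\,d^{5/2}}{2e}+O(d^{-2}\log d).
\]
Hence
\begin{equation}\label{eq:w}
4\pi e\,w_d^{\,s}=d+5\log d+\log\tfrac\pi4-1+O(d^{-1}\log^2d).
\end{equation}
Next, $\Gamma(d+1+\gamma)=d!\,d^\gamma(1+O(d^{-2}))$, $\Gamma(1+\gamma)=1-\gamma_{\mathrm E}\gamma+O(d^{-2})$ and $s^\gamma=1+O(d^{-2})$. By \eqref{def:constants},
\begin{equation}\label{eq:ratios}
\frac{b_d}{w_d}=1-\frac2d+O(d^{-2}),\qquad\frac{a_d}{w_d}=1+\frac{2(1-\gamma_{\mathrm E})}d+O(d^{-2}).
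\end{equation}
The $s$-th powers of these ratios have the same expansions. Multiplying them by \eqref{eq:w} proves \eqref{eq:expansion}.

\begin{thebibliography}{99}

\bibitem{ab} G.~Ambrus and I.~B\'ar\'any, \emph{Longest convex chains}, Random Structures Algorithms \textbf{35} (2009), 137--162.

\bibitem{bsv} M.~Balko, M.~Scheucher and P.~Valtr, \emph{Holes and islands in random point sets}, arXiv:2003.00909.

\bibitem{barany92} I.~B\'ar\'any, \emph{Random polytopes in smooth convex bodies}, Mathematika \textbf{39} (1992), 81--92.

\bibitem{barany99} I.~B\'ar\'any, \emph{Sylvester's question: the probability that $n$ points are in convex position}, Ann. Probab. \textbf{27} (1999), 2020--2034.

\bibitem{barany01} I.~B\'ar\'any, \emph{A note on Sylvester's four-point problem}, Studia Sci. Math. Hungar. \textbf{38} (2001), 73--77.

\bibitem{bf} I.~B\'ar\'any and Z.~F\"uredi, \emph{On the shape of the convex hull of random points}, Probab. Theory Related Fields \textbf{77} (1988), 231--240.

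\bibitem{bs} E.~Bates and A.~Sen, \emph{Longest convex chains with i.i.d.\ points}, arXiv:2608.09105.

\bibitem{bfh} K.~J. B\"or\"oczky, F.~Fodor and D.~Hug, \emph{The mean width of random polytopes circumscribed around a convex body}, J. London Math. Soc. \textbf{81} (2010), 499--523.

\bibitem{fs} O.~N. Feldheim and A.~Sen, \emph{Limiting root distribution of random log-concave polynomials}, arXiv:2604.07647.

\bibitem{hug} D.~Hug, \emph{Contributions to affine surface area}, Manuscripta Math. \textbf{91} (1996), 283--301.

\bibitem{ik} M.~Irlbeck and Z.~Kabluchko, \emph{Ellipsoids maximize the probability of convex position}, arXiv:2612.50847.

\bibitem{kw} D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{ms} P.~Mankiewicz and C.~Sch\"utt, \emph{On the Delone triangulation numbers}, J. Approx. Theory \textbf{111} (2001), 139--142.

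\bibitem{rsw} S.~Reisner, C.~Sch\"utt and E.~Werner, \emph{Dropping a vertex or a facet from a convex polytope}, Forum Math. \textbf{13} (2001), 359--378.

\bibitem{reitzner} M.~Reitzner, \emph{Random polytopes and the Efron--Stein jackknife inequality}, Ann. Probab. \textbf{31} (2003), 2136--2166.

\bibitem{rs} C.~A. Rogers and G.~C. Shephard, \emph{Some extremal problems for convex bodies}, Mathematika \textbf{5} (1958), 93--102.

\bibitem{schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{schutt} C.~Sch\"utt, \emph{Random polytopes and affine surface area}, Math. Nachr. \textbf{170} (1994), 227--249.

\bibitem{tw} N.~S. Trudinger and X.-J. Wang, \emph{The affine Plateau problem}, J. Amer. Math. Soc. \textbf{18} (2005), 253--289.

\bibitem{valtr95} P.~Valtr, \emph{Probability that $n$ random points are in convex position}, Discrete Comput. Geom. \textbf{13} (1995), 637--643.

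\bibitem{valtr96} P.~Valtr, \emph{The probability that $n$ random points in a triangle are in convex position}, Combinatorica \textbf{16} (1996), 567--573.

\bibitem{werner} E.~Werner, \emph{Illumination bodies and affine surface area}, Studia Math. \textbf{110} (1994), 257--269.

\end{thebibliography}
\end{document}
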